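\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Algebraic functions and discriminants of reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\oo}{\otimes}
\newcommand{\op}{\operatorname}
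\newcommand{\st}{\mathrm{st}}
\newcommand{\triv}{\mathrm{triv}}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Polynomials on the reflection representation $\h$ of a finite reflection group $W$ are algebraic functions on $\h/W$, branched along the discriminant. For every complex reflection group and every monodromy type, we find all roots of the Bernstein--Sato polynomial of the module of these functions. When $W$ is real, we show that this polynomial is the largest invariant factor of an explicit matrix, and we factor the determinant of the matrix. This extends Opdam's formula for the $b$-function of the discriminant, and the Macdonald--Mehta integral, to all representations of $W$. Finally, we compute, with multiplicities, the Bernstein--Sato polynomial of the $\op{GL}_2$-finite function attached to a root of a binary form of any degree $n\geq 3$. This solves a problem of L\H{o}rincz and proves his conjecture that its roots are negative.
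\end{abstract}

\maketitle

\section*{Introduction}

An algebraic function is holonomic, so it has a Bernstein--Sato polynomial along its branch divisor. L\H{o}rincz \cite{Lor} began a systematic study of these polynomials. He computed them on several prehomogeneous vector spaces, where a multiplicity one property makes M.~Sato's method available. In this paper we treat a classical supply of algebraic functions for which there is no dense orbit: the functions of the roots of a general equation, and their analogues for all finite reflection groups.

The first example is a root $\rho$ of $x_n\rho^n+\dots+x_1\rho+x_0=0$. Its normalization $h=x_{n-1}+nx_n\rho$ is a $\op{GL}_2$-finite function on the space of binary forms. In \cite[Section 2.3]{Lor}, L\H{o}rincz poses the problem of finding $b_h(s)$ and conjectures that its roots are negative. He finds the roots $-1$ and $-3/2$, and settles the case $n=3$. We prove (Theorem \ref{thm:root}) that for all $n\geq 3$
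\begin{equation}\label{eq:root}
b_h(s)=\Big(s+\frac32\Big)^{n-1}\ \prod_{m=2}^{n-1}\ \prod_{\substack{0<i<m\\ \gcd(i,m)=1}}\Big(s+\frac12+\frac im\Big)^{\lfloor \frac nm\rfloor+\lfloor \frac{n-1}m\rfloor}.
\end{equation}

We deduce this from results on an arbitrary representation $V$ of a finite reflection group $W\subset \op{GL}(\h)$. The integral algebraic functions on $\h/W$ of monodromy type $V$ form the module of covariants $(\C[\h]\oo V)^W$. Let $b_V(s)$ be its Bernstein--Sato polynomial along the discriminant (Definition \ref{def:b}). Theorem \ref{thm:roots} lists the roots of $b_V(s)$ in terms of the degrees, codegrees and fake degrees of the parabolic subgroups of $W$. This also gives the roots modulo $\Z$ for each individual function (Corollary \ref{cor:single}).

Our main results concern real $W$. Here Sato's functional equation is replaced by a square matrix $A_V(s)$ of size $\dim V$, which is computed by a finite recursion. Theorem \ref{thm:main} shows that $b_V(s)$, multiplicities included, is the denominator of $A_V(s)^{-1}$. It also writes $\det A_V(s)$ as a product over the connected subdiagrams of the Coxeter diagram. A Macdonald--Mehta formula for every $V$ follows (Theorem \ref{thm:mehta}). For instance, let $V$ be the Specht module of $S_n$ of shape $\lambda$, and let the columns of the matrix $g(y)$ be a homogeneous basis of the covariants. Then, up to a non-zero factor independent of $k$,
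\begin{multline}\label{eq:mehtaA}
\det\int_{y_1<\dots<y_n} g(y)\prod_{i<j}(y_j-y_i)^{2k}\,e^{-|y|^2/2}\,dy\\
=\prod_{T}\prod_{m=2}^n\left(\frac{\Gamma\big(mk+1+\frac{\op{maj}_mT}{m-1}\big)}{\Gamma\big((m-1)k+1+\frac{\op{maj}_mT}{m}\big)}\right)^{n-m+1}.
\end{multline}
Here $T$ runs over the standard tableaux of shape $\lambda$, and $\op{maj}_mT$ is the sum of the descents of $T$ that are smaller than $m$.

The proofs use de Rham cohomology twisted by the Gaussian. This functor is exact on the $\D$-modules that concern us, but it kills many of them. The key point (Proposition \ref{prop:faithful}) is that it kills no non-zero quotient of a meromorphic connection, and no non-zero submodule of the dual of one. The roots of $b_V(s)$ lie in an interval of length less than $2$, and for this reason no other modules have to be considered.

For trivial $V$ and real $W$, the formula for $b_V(s)$ was conjectured by Yano and Sekiguchi. Opdam proved it together with the Macdonald--Mehta identity \cite{Opd89,Opd93} (see also \cite{Eti}). Denef and Loeser \cite{DL} related this integral to the monodromy of the discriminants of parabolic subgroups; for trivial $V$, our product over subdiagrams reduces modulo $\Z$ to a formula of theirs. For free arrangements the roots of the $b$-function are known by \cite{Mai,Bat}, and \cite{GWX} gives a multiplicity formula in the spirit of Proposition \ref{prop:euler}. For logarithmic connections, Narv\'aez Macarro \cite{Nar} proved a duality between $b$-functions. Product formulas for determinants of periods go back to \cite{Var,LS}, and include determinants of Selberg type \cite{MTV}. The isotypic components of Varchenko's matrix for $S_n$ were studied in \cite{HS}.

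For general $V$ we do not obtain the multiplicities of the roots of $b_V(s)$ in closed form. They are given by the Smith form of $A_V(s)$ when $W$ is real, and for the other groups we determine only the set of roots.

\section{Lattices and their Bernstein--Sato polynomials}\label{sec:lattices}

Let $X$ be a smooth connected affine variety of dimension $r$, and write $\O=\O_X$, $\D=\D_X$. Let $f\in\C[X]$ be non-zero and not necessarily reduced. Denote its zero set by $D$, and the complement by $j:U\to X$. We fix a regular meromorphic connection $\L$ along $D$. The de Rham functor $\op{DR}$ is normalized to take values in perverse sheaves. For the basic theory we refer to \cite{HTT}.

\subsection{Nearby cycles}

The $\D$-module $\L[s]f^s$ has the automorphism $t$ that sends $g(s)f^s$ to $g(s+1)f^{s+1}$.

\begin{definition}\label{def:b}
A \defi{lattice} is a finitely generated $\O$-submodule $E\subset \L$ that generates $\L|_U$ over $\D_U$. Put $\M=\D[s]\cdot f^sE$ and $\Q=\M/t\M$. The \defi{Bernstein--Sato polynomial} $b_E(s)$ is the minimal polynomial of $s$ on $\Q$.
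\end{definition}

It exists because each generator of $E$ satisfies a Bernstein--Sato equation. If $E=\O h$ and $f$ is the reduced equation of the singular locus of $h$, then $b_E(s)$ is the polynomial $b_h(s)$ of \cite{Lor}.

For $a\in\C$, a subscript $a$ denotes localization at the ideal $(s-a)\subset\C[s]$. The minimal polynomial of $s$ on $t^i\M/t^{i+1}\M$ is $b_E(s+i)$, so
\begin{equation}\label{eq:step}
(t^i\M)_a\neq(t^{i+1}\M)_a\iff b_E(a+i)=0 .
\end{equation}
Hence $(t^i\M)_a$ has a constant value $\M^!$ for $i\gg0$, and the constant value $\M^*=\L[s]_af^s$ for $i\ll0$. Put $\Psi_a=\M^*/\M^!$, and let $\nu_a(\L,f)$ be the least $\nu$ with $(s-a)^\nu\Psi_a=0$. We write $\L_{a,m}$ for the connection $\L[s]f^s/(s-a)^m$ on $U$. The next lemma is the standard description of nearby cycles (cf.\ \cite[Section 4.2]{BB}).

\begin{lemma}\label{lem:nearby}
The following statements hold.
\begin{itemize}
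\item[(a)] The module $\Q_a$ is a subquotient of $\Psi_a$. It is a quotient if $b_E$ has no root in $a+\Z_{<0}$, and a submodule if $b_E$ has no root in $a+\Z_{>0}$. If both hold then $\Q_a=\Psi_a$. Also, $\Psi_a\neq0$ if and only if $b_E$ has a root in $a+\Z$.
\item[(b)] For $m\gg0$, the kernel and the cokernel of the natural map $j_!\L_{a,m}\to j_*\L_{a,m}$ are isomorphic to $\Psi_a$. In particular, $\Psi_a$ is regular holonomic and independent of $E$.
\item[(c)] If $\varpi:Y\to X$ is a finite surjective map of smooth varieties, \'etale over $U$, then $\nu_a(\varpi_*\O_Y[1/f],f)=\nu_a(\O_Y[1/f],f\circ\varpi)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from (\ref{eq:step}). For $m\geq\nu_a(\L,f)$ the snake lemma gives an exact sequence
\[0\to\Psi_a\to \M^!/(s-a)^m\M^!\to j_*\L_{a,m}\to\Psi_a\to0 .\]
So the second term $\N$ is holonomic, with the same characteristic cycle as $j_*\L_{a,m}$. This cycle is the rank of $\L_{a,m}$ times that of $j_*\O_U$ \cite[Theorem 3.2]{Gin}, so by duality it is also the cycle of $j_!\L_{a,m}$. Since $\N$ is generated over $\D[s]$ by $f^{s+i}E$ for every large $i$, it has no non-zero quotient supported on $D$. Thus $j_!\L_{a,m}\to\N$ is surjective, and hence bijective. This proves (b). Part (c) follows from (b), because direct image under a finite map is exact and faithful on holonomic modules, and commutes with $j_!$ and $j_*$.
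\end{proof}

\subsection{Free divisors}\label{sec:free}

Now let $X=\C^r$, with coordinates $x_i$ of degrees $d_i\in\Z_{>0}$, and let $f$ be homogeneous of degree $\ell>0$. Let $\Theta$ be the module of vector fields that are logarithmic along $D$. We call $f$ \defi{admissible} if $\Theta$ is free and:
\begin{itemize}
\item[(i)] the symbols of the fields in $\Theta$ cut out a subset of $T^*X$ of dimension $r$;
\item[(ii)] near each $x\in D$ there is an analytic logarithmic field $\theta$ that vanishes at $x$ and has $(\theta f/f)(x)\neq0$.
\end{itemize}
In this subsection $f$ is admissible. We also assume that $E$ is a free $\O$-module, stable under $\Theta$, with a basis of eigenvectors of the Euler field $\epsilon=\sum d_ix_i\partial_i$ whose eigenvalues $e_1,\dots,e_p$ are integers. Put $F_E(z)=\sum z^{e_i}$.

The logarithmic Spencer complex has terms $\D\oo_\O\bigwedge^i\Theta\oo_\O E[s]f^s$. Its differential is the Chevalley--Eilenberg extension of $P\oo\theta\oo u\mapsto P\theta\oo u-P\oo\theta u$. The following goes back to \cite{CN}; we include the proof since $f$ may be non-reduced.

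\begin{lemma}\label{lem:spencer}
The Spencer complex is a free resolution of $\M$.
\end{lemma}

\begin{proof}
Filter by order, giving $s$ and $\Theta$ order one. If $\theta_1,\dots,\theta_r$ is a basis of $\Theta$, the associated graded complex is $E$ tensored with the Koszul complex of the functions $\sigma(\theta_i)-s\,\theta_i(f)/f$ on $T^*X\times\C$. Over $U$ their zero set has dimension $r+1$. Over $D$ it lies in $\{s=0\}$ by (ii), so it has dimension at most $r$ by (i). Hence these functions define a complete intersection on which $f$ is not a zero-divisor. It follows that the Spencer complex has homology only in degree zero, and that $f$ acts injectively on this homology. The homology surjects onto $\M$, and the surjection is an isomorphism over $U$. Its kernel is therefore zero.
\end{proof}

Consequently $\op{Tor}^\D_\bullet(\omega_X,\M)$ is the homology of the complex
\begin{equation}\label{eq:R}
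\mathcal{R}_\bullet=\textstyle\bigwedge^\bullet\Theta\oo_\O E[s]f^s\,dx,\qquad \theta\oo u\,dx\longmapsto-\op{Lie}_\theta(u\,dx).
\end{equation}
For a holonomic module $\N$, put $\chi(\N)=\sum_i(-1)^i\dim\op{Tor}_i^\D(\omega_X,\N)$. A holonomic module supported at the origin is a direct sum of copies of the simple module $\B_0$, and $\chi(\B_0)=1$.

We have $\Theta=\O\epsilon\oplus\Theta'$, where $\Theta'$ is the annihilator of $f$. Let $d_2^*,\dots,d_r^*$ be the degrees of a homogeneous basis of $\Theta'$, linear vector fields having degree $0$ in the standard grading. Define
\begin{equation}\label{eq:P}
P_E(z)=z^{d_1+\dots+d_r}\,(1-z^\ell)\,F_E(z)\,\frac{\prod_{i=2}^r(1-z^{d_i^*})}{\prod_{i=1}^r(1-z^{d_i})}.
\end{equation}

\begin{prop}\label{prop:euler}
For every $a\in\C$, the coefficient of $z^{-\ell a}$ in $P_E(z)$ equals $\chi(\Q_a)$. In particular, $P_E(z)$ has finitely many terms.
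\end{prop}

\begin{proof}
Let $\mathcal{R}'\subset\mathcal{R}$ be the subcomplex built from $\Theta'$. By Cartan's formula, $\mathcal{R}$ is the cone of $\op{Lie}_\epsilon$ acting on $\mathcal{R}'$. Grade $\mathcal{R}'$ by giving $s$ and $f^s$ degree zero. The part $\mathcal{R}'(w)$ of degree $w$ is a bounded complex of free $\C[s]$-modules of finite rank, on which $\op{Lie}_\epsilon$ is multiplication by $w+\ell s$. So $\mathcal{R}$ is quasi-isomorphic to $\bigoplus_w\mathcal{R}'(w)/(w+\ell s)$. Only $w=-\ell a$ survives localization at $a$. The Euler characteristic of this summand is the coefficient of $z^w$ in $P_E(z)/(1-z^\ell)$. The same argument applies to $t\M$, which comes from the lattice $fE$. Subtracting gives the claim.
\end{proof}

\section{Algebraic functions on quotients by reflection groups}\label{sec:refl}

Let $W\subset\op{GL}(\h)$ be a finite complex reflection group with $\h^W=0$ and $\dim\h=r$. Let $\pi:\h\to X=\h/W$ be the quotient map. Basic invariants $x_1,\dots,x_r$, of degrees $d_1,\dots,d_r$, are coordinates on $X$. Let $D\subset X$ be the discriminant. Unless we say otherwise, $f$ is its reduced equation, of degree $\ell=\ell_W$.

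\subsection{The roots}

For a representation $V$ of $W$ of dimension $p$, put
\[E_V=(\C[\h]\oo V)^W,\qquad \L_V=E_V[1/f].\]
If $V$ is irreducible, then $\L_V$ is one of the indecomposable summands of the sheaf of algebraic functions along $D$ \cite[Section 1.2]{Lor}, and $E_V$ consists of its elements that are integral over $\C[X]$. We write $\M_V$, $\Q_{W,V}$ and $b_V(s)$ for the objects attached to the lattice $E_V$.

By Chevalley's theorem $E_V$ is free of rank $p$, and $F_{E_V}(z)$ is the \defi{fake degree} of $V$. The module $\Theta$ consists of the $W$-invariant vector fields on $\h$ \cite[Chapter 6]{OT}. So it is free, it preserves $E_V$, and its degrees $0,d_2^*,\dots,d_r^*$ are the codegrees of $W$. Let $P_{W,V}(z)$ be the expression (\ref{eq:P}) for $E_V$. It vanishes if $W$ is reducible, since the codegree $0$ is then repeated. For the trivial group we put $P_{W,V}=0$.

A parabolic subgroup $W'$, that is, the stabilizer of a point of $\h$, is a reflection group on $\h'=\h/\h^{W'}$. We use the same notation for $W'$ and the restriction of $V$. We stratify $X$ by the conjugacy class of the stabilizer. The strata are connected, and $\Theta$ is tangent to them.

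\begin{lemma}\label{lem:local}
Let $y\in\h$ have stabilizer $W'$, and put $X'=\h'/W'$. An analytic neighborhood of $\pi(y)$ is isomorphic to a neighborhood of $(y,0)$ in $\h^{W'}\times X'$, and there $\Q_{W,V}\cong\O\boxtimes\Q_{W',V}$ as analytic $\D[s]$-modules. Moreover, every homogeneous polynomial with zero set $D$ is admissible.
\end{lemma}

\begin{proof}
The map $\h/W'\to\h/W$ is \'etale at the image of $y$. It identifies the discriminants and the sheaves of holomorphic covariants. It turns $f$ into $uf'$, with $u$ a unit and $f'$ the discriminant of $W'$. So the two modules differ by the automorphism $P\mapsto u^sPu^{-s}$ of $\D^{an}[s]$. This automorphism is inner modulo any non-zero polynomial in $s$, which proves the first claim.

All vector fields along the factor $\h^{W'}$ are logarithmic. So the zero set in (i) is the union of the conormal bundles of the strata. The Euler field of $X'$ gives (ii).
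\end{proof}

\begin{theorem}\label{thm:roots}
The roots of $b_V(s)$ are exactly the numbers $-w/\ell_{W'}$, where $W'$ is an irreducible parabolic subgroup of $W$ and $z^w$ has non-zero coefficient in $P_{W',V}(z)$.
\end{theorem}

\begin{proof}
Let $a=-w/\ell_{W'}$ be such a number. By Proposition \ref{prop:euler}, $(\Q_{W',V})_a\neq0$. Its support is closed and conic, so it contains the origin. By Lemma \ref{lem:local}, $(\Q_{W,V})_a\neq0$.

Conversely, let $b_V(a)=0$, and take a minimal parabolic subgroup $W'$ with $(\Q_{W',V})_a\neq0$. By Lemma \ref{lem:local} applied to $W'$, this module is supported at the origin. So its Euler characteristic is positive, and $z^{-\ell_{W'}a}$ occurs in $P_{W',V}$. In particular $W'$ is irreducible.
\end{proof}

\begin{corollary}\label{cor:single}
Let $V$ be irreducible and $0\neq h\in\L_V$. Modulo $\Z$, the roots of the Bernstein--Sato polynomial of $h$ along $D$ are exactly the numbers in Theorem \ref{thm:roots}.
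\end{corollary}

\begin{proof}
As $\L_V|_U$ is simple, $\O h$ is a lattice. Apply Lemma \ref{lem:nearby}(a),(b).
\end{proof}

\subsection{The case when $W$ is real}

For the rest of this section $(W,S)$ is a finite Coxeter system, acting on a Euclidean space $\h_\R$. We normalize the roots by $(\alpha,\alpha)=2$. Let $\delta$ be the product of the $N$ positive roots, so that $f=\delta^2$, $\ell=2N$ and $\sum d_i=N+r$. Put $q(y)=(y,y)/2$, viewed as a function on $X$. The gradients $\theta_i$ of the invariants $x_i$ form a basis of $\Theta$, of degrees $d_i-2$, and
\begin{equation}\label{eq:grad}
\theta_i(q)=d_ix_i .
\end{equation}
For a $\D$-module $\N$ we define
\[\Phi_i(\N)=\op{Tor}_i^\D(e^{-q}\omega_X,\N),\qquad\Phi=\Phi_0 .\]
We write $[u]$ for the class of $e^{-q}dx\oo u$ in $\Phi(\N)$. Fix a homogeneous basis $g_1,\dots,g_p$ of $E_V$.

\begin{lemma}\label{lem:basis}
Let $f$ be any homogeneous polynomial with zero set $D$. Then $\Phi(\M_V)$ is a free $\C[s]$-module with basis $[f^sg_1],\dots,[f^sg_p]$.
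\end{lemma}

\begin{proof}
By Lemma \ref{lem:spencer}, $\Phi_\bullet(\M_V)$ is the homology of (\ref{eq:R}) with $dx$ replaced by $e^{-q}dx$. This adds contraction with $dq$ to the differential. Filter the complex by placing the elements of $\mathcal{R}_i$ of degree $w$ at level $w+2i$. The contraction preserves the level and the old differential lowers it. By (\ref{eq:grad}), the associated graded complex is the Koszul complex of $d_1x_1,\dots,d_rx_r$ on $E_V[s]$. The filtration is exhaustive and bounded below, so the claim follows.
\end{proof}

We define the $p\times p$ matrix $A_V(s)$ over $\C[s]$ by
\[[f^{s+1}g_j]=\sum_iA_V(s)_{ij}\,[f^sg_i].\]
By right exactness, $\Phi(\Q_{W,V})=\op{coker}A_V(s)$. The matrix is computed by repeated use of the relations
\[d_i\,[x_iu]=[\theta_i(u)+\op{div}(\theta_i)\,u]\qquad(u\in E_V[s]f^s),\]
each of which lowers the degree by $2$. Here the divergence is taken with respect to $dx$.

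Let $C\subset\h_\R$ be the open fundamental chamber, and let $g(y)$ be the matrix with columns $g_j(y)$ in a basis of $V$. We scale $f$ to be positive on $C$. For $\op{Re}s\gg0$, integration over $C$ kills the relations above, by Stokes' theorem. Hence
\begin{equation}\label{eq:shift}
I(s+1)=I(s)\,A_V(s),\qquad\text{where }\ I(s)=\int_Cg\,f^se^{-q}\,\pi^*dx .
\end{equation}

Let $\mathcal{C}$ be the category of regular holonomic $\D$-modules whose de Rham complex is constructible for our stratification. The stratification is locally trivial by Lemma \ref{lem:local}. So $\mathcal{C}$ is closed under subquotients and duality, and it contains $j_!\mathcal{E}$ and $j_*\mathcal{E}$ for every regular connection $\mathcal{E}$ on $U$. By Lemma \ref{lem:nearby} it contains $\Psi_a$ and $\Q_{W,V}$.

We identify the closed chamber $\overline C$ with its image in $X$. It is the union of the faces $C_J\cong\R^{r-|J|}$, for $J\subset S$, where the points of $C_J$ have stabilizer $W_J$. Every stratum contains a face. For a constructible complex $K$, let $K_J$ be its stalk at a point of $C_J$.

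\begin{prop}\label{prop:index}
The functor $\Phi$ is exact on $\mathcal{C}$. For $\N\in\mathcal{C}$ and $K=\op{DR}(\N)$, we have
\[\dim\Phi(\N)=\chi\big(R\Gamma_c(\overline C,K)\big)=\sum_{J\subset S}(-1)^{r-|J|}\chi(K_J).\]
\end{prop}

\begin{proof}
The cohomology modules of the direct image $q_+\N$ are regular holonomic on $\C$. By homogeneity they are smooth away from $0$. So their composition factors have the form $\C[z]$, $\B_0$ or $z^c\C[z^{\pm1}]$ with $c\notin\Z$. On these, $\partial_z-1$ is injective, with cokernel of dimension $0$, $1$, $1$ respectively. The cohomology of the pair $(\C,\{1\})$ with coefficients in their de Rham complexes lies in degree zero and has the same dimensions. Since $\Phi_\bullet(\N)$ is computed by the cone of $\partial_z-1$ on $q_+\N$, we get
\[\dim\Phi_i(\N)=\dim H^{-i}(X,q^{-1}(1);K).\]
By homogeneity, this relative cohomology is the stalk at $0$ of the perverse sheaf of vanishing cycles of $K$ along $q$. By (\ref{eq:grad}), the origin is the only stratified critical point of $q$. So that perverse sheaf is supported at a point, and $\Phi_i(\N)=0$ for $i\neq0$. This proves exactness, and gives
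\[\dim\Phi(\N)=\sum_\Sigma\chi(K_\Sigma)\cdot\chi_c(\Sigma\setminus q^{-1}(1)),\]
where $\Sigma$ runs over the strata and $K_\Sigma$ is a stalk on $\Sigma$.

Let $L\subset\h$ be an intersection of reflecting hyperplanes, of dimension $m$. The quadric $L\cap\{q=1\}$ is homotopy equivalent to $S^{m-1}$, so
\[\chi_c(L\setminus\{q=1\})=(-1)^m=\chi_c(L\cap\h_\R).\]
By inclusion--exclusion, the two outer terms still agree when $L$ is replaced by the complement in $L$ of the smaller intersections. Now $\pi^{-1}(\Sigma)$ is a disjoint union of such complements, and it is a covering space of $\Sigma$. Dividing by its degree gives $\chi_c(\Sigma\setminus q^{-1}(1))=\chi_c(\Sigma\cap\overline C)$, and the formula follows.
\end{proof}

The functor $\Phi$ is not faithful; for example $\Phi(\O)=0$. The following substitute will suffice.

\begin{prop}\label{prop:faithful}
Let $\mathcal{E}$ be a regular connection on $U$. If $\N$ is a non-zero submodule of $j_!\mathcal{E}$, or a non-zero quotient of $j_*\mathcal{E}$, then $\Phi(\N)\neq0$.
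\end{prop}

\begin{proof}
Duality preserves the Euler characteristics of stalks. By Proposition \ref{prop:index}, it is thus enough to treat $\N\subset j_!\mathcal{E}$.

For $J\subset S$, consider the open subset $Z_J=\bigcup_{I\subset J}C_I$ of $\overline C$. We claim that $R\Gamma_c(Z_J,K)$ lies in degree zero for every perverse sheaf $K$ constructible for our stratification. We use the following theorem of Kapranov and Schechtman \cite{KS}. Let $F$ be a perverse sheaf on $\h$, constructible for a complexified real arrangement, and let $\iota:\h_\R\to\h$ be the inclusion. Then $\iota^!F$ is a sheaf in degree zero, constant on each real face. By Verdier duality, the compactly supported cohomology of $\iota^*F$ on the open star of a face lies in degree zero. Now $\pi^{-1}(Z_J)$ is the disjoint union of the open stars of the faces $wC_J$, for $w\in W/W_J$. So the claim holds for $K=\pi_*F$. A simple object $\op{IC}(\Sigma,\mathbb{L})$ is a direct summand of $\pi_*\op{IC}(\pi^{-1}\Sigma,\pi^*\mathbb{L})$. The claim follows by induction on the length.

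Thus $H_J(\N):=H^0_c(Z_J,\op{DR}\N)$ is an exact functor on $\mathcal{C}$, and $\dim H_S(\N)=\dim\Phi(\N)$. Choose $J$ minimal with $(\op{DR}\N)_J\neq0$. Then $H_J(\N)$ is this stalk up to shift, so it is non-zero. Extension by zero gives a commutative square
\[\begin{array}{ccc}
H_J(\N)&\hookrightarrow&H_J(j_!\mathcal{E})\\
\downarrow&&\downarrow\\
H_S(\N)&\hookrightarrow&H_S(j_!\mathcal{E}).
\end{array}\]
The right vertical map is bijective, because $Z_J\cap U=Z_S\cap U=C$. Hence $H_S(\N)\neq0$.
\end{proof}

\begin{corollary}\label{cor:minpoly}
Let $\N$ be a $\D[s]$-submodule or quotient of $\Psi_a$. Then $s$ has the same minimal polynomial on $\N$ and on $\Phi(\N)$.
\end{corollary}

\begin{proof}
The module $(s-a)^i\N$ is both a submodule and a quotient of $\N$. So Proposition \ref{prop:faithful} applies to it, by Lemma \ref{lem:nearby}(b). By exactness, $\Phi((s-a)^i\N)=(s-a)^i\Phi(\N)$.
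\end{proof}

Write $P_{W_J,V}(z)=\sum_wc_J(w)z^w$ and $\ell_J=\ell_{W_J}$. With $J$ running over the non-empty connected subsets of the Coxeter diagram, define
\begin{equation}\label{eq:B}
B_V(s)=\prod_J\prod_w\Big(s+\frac w{\ell_J}\Big)^{c_J(w)},\qquad
\Gamma_V(s)=\prod_J\prod_w\Gamma\Big(s+\frac w{\ell_J}\Big)^{c_J(w)}.
\end{equation}
The exponents $c_J(w)$ can be negative. We now state our main result.

\begin{theorem}\label{thm:main}
Let $V$ be a representation of a finite Coxeter group.
\begin{itemize}
\item[(a)] Up to a non-zero constant, $\det A_V(s)=B_V(s)$. In particular, $B_V(s)$ is a polynomial.
\item[(b)] The polynomial $b_V(s)$ is the largest invariant factor of $A_V(s)$, that is, the least common denominator of the entries of $A_V(s)^{-1}$.
\end{itemize}
Consequently $b_V(s)\mid B_V(s)\mid b_V(s)^{\dim V}$.
\end{theorem}

\begin{proof}
Put $\Q=\Q_{W,V}$. Since $\op{coker}A_V=\Phi(\Q)$ is killed by $b_V(s)$, the determinant is non-zero, and it vanishes at $a$ to order $\dim\Phi(\Q_a)$. By Lemma \ref{lem:local}, the stalk of $\op{DR}(\Q_a)$ on $C_J$ is the stalk of $\op{DR}((\Q_{W_J,V})_a)$ at the origin, shifted by $r-|J|$. By homogeneity and regularity, the latter stalk is the global algebraic de Rham cohomology. Propositions \ref{prop:index} and \ref{prop:euler} give
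\[\dim\Phi(\Q_a)=\sum_{J\subset S}\chi\big((\Q_{W_J,V})_a\big)=\sum_Jc_J(-\ell_Ja).\]
This proves (a).

Fake degrees have degree at most $N$. So by (\ref{eq:P}), the exponents in $P_{W,V}$ lie between $N+r$ and $4N-r$. The same holds for each parabolic subgroup. By Theorem \ref{thm:roots}, all roots of $b_V$ then lie in $(-2,-\frac12)$. Hence each root $a$ is the largest or the smallest root in $a+\Z$. By Lemma \ref{lem:nearby}(a), $\Q_a$ is a submodule or a quotient of $\Psi_a$. Corollary \ref{cor:minpoly} now shows that $b_V$ is the minimal polynomial of $s$ on $\op{coker}A_V$, which is (b).
\end{proof}

We will also need a variant in rank one for non-reduced $f$.

\begin{corollary}\label{cor:rankone}
Let $f$ be any homogeneous polynomial with zero set $D$, positive on $C$, and put $I(s)=\int_Cf^se^{-q}\pi^*dx$. Then $\nu_a(\O[1/f],f)$ is the number of roots in $a+\Z$ of the polynomial $A(s)=I(s+1)/I(s)$, counted with multiplicity.
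\end{corollary}

\begin{proof}
Take $V$ trivial and $\M=\D[s]f^s$. By Lemma \ref{lem:basis} and (\ref{eq:shift}),
\[\Phi(t^{-i}\M/t^i\M)\cong\C[s]\big/\big(A(s-i)A(s-i+1)\cdots A(s+i-1)\big).\]
For $i\gg0$ the localization of this module at $a$ is $\Phi(\Psi_a)$. Apply Corollary \ref{cor:minpoly}.
\end{proof}

\subsection{The Macdonald--Mehta determinant}

From now on we put $k=s+\frac12$. The function $\delta^2e^{-q}$ is strictly log-concave on $C$, and it has a unique maximum $y_0\in C$. As $y_0$ has trivial stabilizer, evaluation at $y_0$ maps $E_V$ onto $V$. Thus $\det g(y_0)\neq0$.

\begin{theorem}\label{thm:mehta}
For $\op{Re}k>0$ we have
\[\det\int_Cg(y)\,\delta(y)^{2k}e^{-q(y)}\,dy=\det g(y_0)\cdot\left(\frac{(2\pi)^{(r-N)/2}}{\sqrt{|W|}}\prod_{i=1}^rd_i^{\,d_ik}\right)^{\dim V}\Gamma_V\Big(k-\frac12\Big).\]
\end{theorem}

\begin{proof}
Let $\Delta(k)$ be the left side, and let $\kappa(k)$ be the expression in the large parentheses. The Macdonald--Mehta identity \cite{Opd93,Eti} and Gauss's multiplication formula give
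\[Z(k):=\int_C\delta^{2k}e^{-q}\,dy=\frac{(2\pi)^{r/2}}{|W|}\prod_{i=1}^r\frac{\Gamma(1+d_ik)}{\Gamma(1+k)}=\kappa(k)\,G(k),\]
where $G(k)=\prod_i\prod_{j=1}^{d_i-1}\Gamma(k+j/d_i)$ has $N$ factors. Put $\eta(k)=\Delta(k)/(\kappa(k)^p\,\Gamma_V(s))$. Since $\pi^*dx$ is a constant multiple of $\delta\,dy$, equation (\ref{eq:shift}) and Theorem \ref{thm:main}(a) show that $\eta(k+1)=c\,\eta(k)$ for a constant $c\neq0$.

Let $k\to+\infty$ and substitute $y=\sqrt k\,v$. By Laplace's method, the probability measure on $C$ proportional to $(\delta(v)^2e^{-q(v)})^kdv$ tends to the point mass at $y_0$, and all its moments converge. With $e=\sum_j\deg g_j$, we obtain $\Delta(k)\sim\det g(y_0)\,k^{e/2}Z(k)^p$. That is,
\[\eta(k)\sim\det g(y_0)\,k^{e/2}\,G(k)^p/\Gamma_V(s).\]
Comparing $k+1$ with $k$ gives $c\sim k^{pN-\deg B_V}$. So $\deg B_V=pN$ and $c=1$. Stirling's formula now gives $\eta(k)\sim\det g(y_0)\,k^\gamma$ for a real $\gamma$. Since $\eta$ is periodic, $\gamma=0$ and $\eta(k)=\det g(y_0)$ for all large real $k$. The identity theorem finishes the proof.
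\end{proof}

\section{Functions of the roots of the general equation}\label{sec:sym}

\subsection{Symmetric groups}

Let $W=S_n$ act on $\h=\C^n/\C(1,\dots,1)$. We keep the notation $k=s+\frac12$, and put $\beta_m(k)=\prod_{i=1}^m(k+\frac im)$. For a partition $\lambda$ of $n$, we write $B_\lambda$ for the polynomial $B_V$ of the corresponding Specht module.

\begin{corollary}\label{cor:tableaux}
With $T$ running over the standard tableaux of shape $\lambda$, we have
\[B_\lambda(s)=\prod_T\prod_{m=2}^n\left(\frac{\beta_m}{\beta_{m-1}}\Big(k+\frac{\op{maj}_mT}{m(m-1)}\Big)\right)^{n-m+1}.\]
\end{corollary}

\begin{proof}
There are $n-m+1$ connected subdiagrams with $m-1$ nodes, and their groups are conjugate to $S_m$. This group has degrees $2,\dots,m$ and codegrees $0,\dots,m-2$, and $\ell=m(m-1)$. By the branching rule and \cite[Proposition 4.11]{Sta}, the restriction of $\lambda$ to $S_m$ has fake degree $F(z)=\sum_Tz^{\op{maj}_mT}$. So (\ref{eq:P}) becomes
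\begin{equation}\label{eq:PA}
\begin{aligned}
P_{S_m,\lambda}(z)&=z^{\ell/2}F(z)\,\frac{z^{m-1}(1-z^\ell)(1-z)}{(1-z^{m-1})(1-z^m)}\\
&=z^{\ell/2}F(z)\Big(\sum_{i=1}^mz^{(m-1)i}-\sum_{i=1}^{m-1}z^{mi}\Big).
\end{aligned}
\end{equation}
Now substitute in (\ref{eq:B}).
\end{proof}

Formula (\ref{eq:mehtaA}) follows from (\ref{eq:PA}), Theorem \ref{thm:mehta} and Gauss's multiplication formula.

\begin{example}\label{ex:small}
For the trivial representation the product telescopes to Opdam's polynomial
\[b_\triv(s)=B_\triv(s)=\prod_{m=2}^n\prod_{i=1}^{m-1}\Big(k+\frac im\Big).\]
For $\lambda=(2,2)$, the triples $(\op{maj}_2,\op{maj}_3,\op{maj}_4)$ are $(0,2,2)$ and $(1,1,4)$. This gives
\[B_{(2,2)}(s)=(s+1)^4\Big(s+\frac32\Big)^4\Big(s+\frac{11}{12}\Big)\Big(s+\frac{13}{12}\Big)\Big(s+\frac{17}{12}\Big)\Big(s+\frac{19}{12}\Big).\]
The same polynomial was found by computer in \cite[Section 4.2]{Lor}, as the $b$-function of a function with this monodromy on pairs of symmetric $3\times3$ matrices.
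\end{example}

Let $\st$ be the standard representation, so that $\triv\oplus\st$ is the permutation representation.

\begin{prop}\label{prop:standard}
For $n\geq3$, the polynomial $b_\st(s)$ is the right side of (\ref{eq:root}).
\end{prop}

\begin{proof}
The restriction of $\st$ to $S_m$ has fake degree $(1+z+\dots+z^{m-1})+(n-m-1)$. By (\ref{eq:PA}),
\[B_\st(s)=\prod_{m=2}^n\Big(\beta_m\cdot\big(\beta_m/\beta_{m-1}\big)^{n-m-1}\Big)^{n-m+1}=\beta_1^{-(n-1)(n-3)}\prod_{m=2}^{n-1}\beta_m^{\,3(n-m)},\]
where all $\beta_m$ are evaluated at $k$. So every root of $b_\st$ has the form $a=-\frac12-\frac im$ with $1\leq i\leq m<n$ and $\gcd(i,m)=1$. No two of these numbers differ by an integer. By Lemma \ref{lem:nearby}(a), the multiplicity of such an $a$ in $b_\st$ is $\nu_a(\L_\st,f)$.

To compute it we pass to the cover $Y=\h/S_{n-1}\to X$. Put $u_i=y_i-y_n$ for $i<n$. The elementary symmetric functions of the $u_i$ are coordinates on $Y$, and
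\[f=\prod_iu_i^2\prod_{i<j}(u_i-u_j)^2 .\]
The substitution $u_i=v_i^2/2$ identifies $Y$ with the quotient of $\C^{n-1}$ by the Coxeter group of type $B_{n-1}$. Its discriminant is the zero set of $f$, and its quadratic form is $\sum u_i$. So Corollary \ref{cor:rankone} applies on $Y$. Up to constants, the relevant integral is the Laguerre form of Selberg's integral \cite[Chapter 8]{AAR}:
\[\int_{\R_{>0}^{n-1}}\prod_iu_i^{2k-1}e^{-u_i}\prod_{i<j}|u_i-u_j|^{2k}\,du=\prod_{l=1}^{n-1}\frac{\Gamma((l+1)k)\,\Gamma(1+lk)}{\Gamma(1+k)}.\]
The polynomial $A(s)$ is therefore a constant multiple of
\[\prod_{l=2}^n\prod_{j=0}^{l-1}\Big(k+\frac jl\Big)\cdot\prod_{l=2}^{n-1}\prod_{j=1}^{l-1}\Big(k+\frac jl\Big).\]
It has $n-1$ roots in $a+\Z$ if $m=1$, and $\lfloor\frac nm\rfloor+\lfloor\frac{n-1}m\rfloor$ if $m\geq2$. By Lemma \ref{lem:nearby}(c), this number is the maximum of $\nu_a(\L_\triv,f)$ and $\nu_a(\L_\st,f)$. By Example \ref{ex:small} and Corollary \ref{cor:rankone}, $\nu_a(\L_\triv,f)$ is $0$ if $m=1$ and $\lfloor\frac nm\rfloor$ if $m\geq2$. This is strictly smaller, since $m<n$. So the maximum is $\nu_a(\L_\st,f)$.
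\end{proof}

\subsection{Binary forms}

From now on $X=\op{Sym}^n\C^2$ with $n\geq3$. The coordinates $x_0,\dots,x_n$ have degree one, and $f$ is the discriminant, of degree $2n-2$. Factoring the generic form into $n$ linear forms leads to the Segre ring
\[R=\bigoplus_{m\geq0}(\op{Sym}^m\C^2)^{\oo n},\qquad R^{S_n}=\C[X].\]
It is Cohen--Macaulay, being a ring of torus invariants, so it is free over $\C[X]$. For a representation $V$ of $S_n$ we get the free lattice $\widetilde E_V=(R\oo V)^{S_n}$. Let $\widetilde\Q$ and $\widetilde b_V(s)$ be the objects attached to it.

\begin{prop}\label{prop:binary}
The polynomials $\widetilde b_V(s)$ and $b_V(s)$ have the same roots. Moreover, $\widetilde b_V(s)/b_V(s)$ is a polynomial without multiple roots, and it is the minimal polynomial of $s$ on the module $b_V(s)\widetilde\Q$, which is supported at the origin.
\end{prop}

\begin{proof}
The $\op{SL}_2$-translates of $\{x_n\neq0\}$ cover $X\setminus\{0\}$. Using the leading coefficient and the roots, we identify this open set with $\C^*\times\C\times\h/S_n$. There $f=x_n^{2n-2}\delta^2$, and $\widetilde E_V$ is the pullback of $E_V$. As in Lemma \ref{lem:local}, $b_V$ is the minimal polynomial of $s$ on the restriction of $\widetilde\Q$ to $X\setminus\{0\}$. So $b_V\mid\widetilde b_V$, the module $\N=b_V(s)\widetilde\Q$ is supported at $0$, and $\widetilde b_V/b_V$ is the minimal polynomial of $s$ on $\N$. The operator $\epsilon-(2n-2)s$ is diagonalizable on $\N$, since it is so on $\widetilde E_V[1/f][s]f^s$. The operator $\epsilon$ is diagonalizable on a sum of copies of $\B_0$. Hence $s$ is diagonalizable on $\N$.

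By \cite{DC}, the module $\Theta'$ is free, with three generators of degree $0$ and $n-3$ of degree $1$. Conditions (i) and (ii) hold away from the origin by the product structure above. Over the origin (i) is automatic, and the Euler field gives (ii). Also, $\Theta$ preserves $\widetilde E_V$ away from the origin, and hence everywhere by freeness. So Proposition \ref{prop:euler} applies, and $P_{\widetilde E_V}=0$ because $d_2^*=0$. If $b_V(a)\neq0$, then $\widetilde\Q_a$ is supported at the origin and $\chi(\widetilde\Q_a)=0$. Thus $\widetilde\Q_a=0$.
\end{proof}

So Corollary \ref{cor:tableaux} also gives the roots on the space of binary forms, for every $\lambda$. For the standard representation, the next lemma shows that the origin does not change the multiplicities either. We write $\st$ also for the corresponding local system on $U=\{f\neq0\}$.

\begin{lemma}\label{lem:top}
Let $\mathbb{L}$ be the pullback by $f$ of a rank one local system on $\C^*$. Then $H^{n+1}(U,\mathbb{L}\oo\st)=0$.
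\end{lemma}

\begin{proof}
Let $\op{Conf}_m$ be the space of monic polynomials of degree $m$ with distinct roots. It has the homotopy type of a complex of dimension $m-1$. Put
\[U'=U\cap\{x_n\neq0\}\cong\C^*\times\op{Conf}_n,\qquad U''=U\cap\{x_n=0\}\cong\C^*\times\op{Conf}_{n-1}.\]
Let $\widehat U\to U$ be the cover of forms with a marked root in $\mathbb{P}^1$. It is a bundle over $\mathbb{P}^1$ with fiber $U''$, and $U''$ has no cohomology above degree $n-1$. The Leray spectral sequence gives
\[H^{n+1}(U,\mathbb{L})\oplus H^{n+1}(U,\mathbb{L}\oo\st)=H^{n+1}(\widehat U,\mathbb{L})\cong H^{n-1}(U'',\mathbb{L}).\]
In view of the Gysin sequence $H^n(U',\mathbb{L})\to H^{n-1}(U'',\mathbb{L})\to H^{n+1}(U,\mathbb{L})$, it suffices to prove that $H^n(U',\mathbb{L})=0$.

Write $-\zeta$ for the monodromy of the given local system on $\C^*$. By the K\"unneth formula,
\[H^n(U',\mathbb{L})=H^1(\C^*,\mathbb{L})\oo H^{n-1}(\op{Conf}_n,\mathbb{L}).\]
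The first factor vanishes unless $\zeta^{2n-2}=1$. The second is the top cohomology of the Salvetti complex of the braid group, with the standard generators acting by $-\zeta$. It is the quotient of $\C$ by the Gaussian binomial coefficients $\binom ni_\zeta$ for $0<i<n$ \cite{DPS}. Suppose that both factors are non-zero. From $\binom n1_\zeta=0$ we get $\zeta^n=1$ and $\zeta\neq1$. So $\zeta=-1$ and $n$ is even. But then $\binom n2_\zeta=n/2\neq0$, a contradiction since $n>2$.
\end{proof}

\begin{theorem}\label{thm:root}
Let $n\geq3$, let $\rho$ be a root of $x_n\rho^n+\dots+x_0=0$, and put $h=x_{n-1}+nx_n\rho$. Then $b_h(s)$ is given by (\ref{eq:root}). In particular, all its roots lie in $[-\frac32,-\frac12)$.
\end{theorem}

\begin{proof}
We first show that $b_h=\widetilde b_\st$. We have $R^{S_{n-1}}=\C[X]\oplus\widetilde E_\st$, where the second summand is the kernel of the trace. The Hilbert series of this ring is
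\[\sum_{m\geq0}(m+1)\binom{m+n-1}{n-1}z^m=\frac{1+(n-1)z}{(1-z)^{n+1}}.\]
So the free module $\widetilde E_\st$ is generated by its part of degree one. This part is the complement of $\op{Sym}^n\C^2$ in $\op{Sym}^{n-1}\C^2\oo\C^2$, and it is an irreducible $\mathfrak{sl}_2$-module. Factor the polynomial $\sum x_iT^i$ as $\prod_i(u_iT+v_i)$, and take $\rho=-v_n/u_n$. Then $x_n\rho=-u_1\cdots u_{n-1}v_n$. Thus $h$ is a non-zero element of $R^{S_{n-1}}$ of degree one, and its trace is zero. As $\mathfrak{sl}_2$ kills $f$, we get $\D[s]f^sh=\D[s]f^s\widetilde E_\st$. The singular locus of $\D h$ is $\{f=0\}$ \cite[Section 2.3]{Lor}, so $b_h=\widetilde b_\st$.

By Propositions \ref{prop:standard} and \ref{prop:binary}, it remains to show that $b_\st(s)\widetilde\Q_a=0$ for each root $a$. Suppose not. Then $\B_0$ is a quotient of $\widetilde\Q_a$. No two roots of $\widetilde b_\st$ differ by an integer. So by Lemma \ref{lem:nearby}, $\B_0$ is a quotient of $j_*\L_{a,m}$ for $m\gg0$, where $\L=\widetilde E_\st[1/f]$. The functor $\omega_X\oo_\D-$ is right exact and does not kill $\B_0$. Hence $\L_{a,m}$ has non-zero de Rham cohomology on $U$ in the top degree $n+1$. But $\L_{a,m}$ is an iterated extension of the regular connection $\L_{a,1}$, whose local system has the form $\mathbb{L}\oo\st$. This contradicts Lemma \ref{lem:top}.
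\end{proof}

\begin{example}
For $n=3$ we recover $b_h(s)=(s+1)^2(s+\frac32)^2$, as in \cite[Section 4.1]{Lor}. For a root of the general quintic we obtain
\[b_h(s)=(s+1)^4\Big(s+\frac32\Big)^4\Big(s+\frac56\Big)^2\Big(s+\frac76\Big)^2\Big(s+\frac34\Big)^2\Big(s+\frac54\Big)^2 .\]
\end{example}

\end{document}
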